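# Sharp Asymptotics for Hubs and Degrees in Superlinear Preferential Attachment Without Vertex Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random graph process on $[n]$ in which a missing edge $uv$ is added with probability proportional to $(d_u+\alpha)^\gamma(d_v+\alpha)^\gamma$. For $\gamma>1$ the rate equations explode at time zero and do not describe the evolution. We prove that, for every $\gamma\ge2$ and $\alpha>0$, the process nevertheless settles into an explicit self-similar state. Uniformly for $n^{1+\varepsilon}\le m\le n^{2-\varepsilon}$, the graph with $m$ edges has
$$(1+o_p(1))\frac{2\gamma-2}{2\gamma-1}\,\frac mn$$
vertices adjacent to all others, and its minimum degree is $(1+o_p(1))\frac{2\gamma}{2\gamma-1}\frac mn$. The degrees in between follow an explicit profile with a power law tail of exponent $\gamma$. This state appears in a phase transition at $m=n(\log n)^{\gamma/(\gamma-1)+o(1)}$. The proof combines a global stability theorem for a deterministic feedback system with ratio limit theorems for the far tail of the degree distribution.

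## 1. Introduction

In 1961 Erdős and Rényi [8] proposed to study random graph processes in which the probability of a new edge depends on the current degrees of its ends. The basic example, which Pittel [17] attributes to Lovász, gives a missing edge $uv$ the weight $f(d_u)f(d_v)$; see [11] for this history. It is the counterpart, on a fixed vertex set, of the preferential attachment model of Barabási and Albert [1].

We consider $f(k)=(k+\alpha)^\gamma$ with $\alpha>0$. Thus $G_{n,0}$ is the empty graph on $[n]$, and for distinct nonadjacent $u,v$,
$$\mathbb P\big(G_{n,m+1}=G_{n,m}+uv\mid G_{n,m}\big)\ \propto\ (d_u+\alpha)^\gamma(d_v+\alpha)^\gamma .$$
When $\gamma=1$, the multigraph version of the process is a mixture of configuration models. This has led to a precise description of the size $L_1$ of the largest component.

**Theorem 1** (Janson–Warnke [11], Chen [4]). *Let $\gamma=1$, $m_c=\alpha n/(2\alpha+2)$, $\varepsilon\to0$ and $\varepsilon^3n\to\infty$. Then $L_1=(1+o_p(1))\frac{2\alpha}{\alpha+2}\varepsilon n$ at $m=\lfloor(1+\varepsilon)m_c\rfloor$, and $L_1=(1+o_p(1))\frac{2\alpha+4}{\alpha+1}\varepsilon^{-2}\log(\varepsilon^3n)$ at $m=\lfloor(1-\varepsilon)m_c\rfloor$.*

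For $\gamma>1$ this reduction is unavailable. Ben-Naim and Krapivsky [2] argued from the rate equations that the giant component and connectivity then appear instantaneously, which leaves open what the graph looks like afterwards. Related models do not answer the question. In superlinear urns and growing trees a single winner takes almost everything [7, 16]. In a simple graph, however, the winner is saturated after $n-1$ edges. By then it has raised the degree of every competitor by one, which hastens the next explosion.

Our main result determines the outcome of this feedback for all $\gamma\ge2$. Call a vertex *universal* if it has degree $n-1$. Let $U_{n,m}$ be the number of universal vertices of $G_{n,m}$, let $\delta_{n,m}$ be its minimum degree, and put
$$\Gamma(y)=\int_y^\infty\frac{\gamma\,dt}{t^\gamma-\gamma t+\gamma-1},\qquad y>1 .$$

**Theorem 2.** *Fix $\gamma\ge2$, $\alpha>0$, $\varepsilon>0$ and $y>1$. With high probability, simultaneously for all $n^{1+\varepsilon}\le m\le n^{2-\varepsilon}$,*
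$$U_{n,m}=(1+o(1))\frac{2\gamma-2}{2\gamma-1}\,\frac mn,\qquad \delta_{n,m}=(1+o(1))\frac{2\gamma}{2\gamma-1}\,\frac mn,\tag{1}$$
$$\#\{v:d_v\ge y\,\delta_{n,m}\}=(1+o(1))\,e^{\Gamma(y)}\,U_{n,m}.\tag{2}$$

So the graph has a core of universal vertices, which meets a fraction $(2\gamma-2)/(2\gamma-1)$ of the edges, and an almost regular periphery. For $\gamma=2$ this fraction is $2/3$, and the profile in (2) is $e^{2/(y-1)}$. In general $e^{\Gamma(y)}-1\sim\frac{\gamma}{\gamma-1}y^{1-\gamma}$ as $y\to\infty$. The vertices in transit from the periphery to the core therefore sustain a power law, although the vertex set does not grow. None of these limits depends on $\alpha$.

We also locate the onset of this state.

**Theorem 3.** *Fix $\gamma\ge2$ and $\alpha,a>0$, and let $m=\lfloor n(\log n)^a\rfloor$. If $a<\gamma/(\gamma-1)$, then $U_{n,m}=(1+o_p(1))m/n$. If $a>\gamma/(\gamma-1)$, then (1) and (2) hold with high probability.*

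The constants have a simple explanation. Suppose that a typical degree $D$ owes a fraction $\vartheta$ of its growth to edges inside the periphery. Small differences between degrees then grow like $D^{\gamma\vartheta}$. If $\gamma\vartheta>1$, they soon produce a flood of explosions, and if $\gamma\vartheta<1$, the explosions stop. The process tunes itself to the critical value $\vartheta=1/\gamma$.

The double root of the denominator of $\Gamma$ has an analogue in the theory of Ostwald ripening of Lifshitz and Slyozov [14]. The idea that noise selects such a critical solution comes from that literature [15], and stability results for simplified ripening models are in [5, 6]. Our equations are different, and we use none of those results. Our continuous time construction adapts Rubin's embedding [7] and the construction in [11]. Power law tails for a single explosive birth process are studied in [10].

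The proof has three parts. We first analyse deterministic particles that grow at speed $X^\gamma$ and gain one unit at each explosion. We show that they approach the critical state whenever their counting function is locally exponential. Next we show that the degrees follow these particles. Finally we verify the condition on the counting function twice. The first hubs come from very fast starts, while those at polynomial densities come from Gaussian fluctuations of typical vertices.

Section 2 sets up the embedding and collects standard tools. Section 3 contains the proofs.

## 2. Preliminaries

### 2.1. Model and notation

Fix $\gamma\ge2$, $\alpha>0$ and $\varepsilon\in(0,1/10)$. Positive constants $c,C$ depend only on the fixed parameters, and "whp" means with probability tending to one. Set
$$q=\frac1{\gamma-1},\quad p=1+q,\quad \ell=\log n,\quad \eta=\frac{\varepsilon}{100\gamma},\quad\theta=n^{-\eta/2},\quad P_*=e^{(\log\ell)^{3/2}},\quad J_1=e^{(\log\ell)^2}.$$

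A *driver* is a nondecreasing right-continuous step function $g$ with values in $\mathbb Z_{\ge0}$. Let $\Pi_v$, $v\in[n]$, be independent unit Poisson processes, and define birth processes by
$$Y_v^g(s)=\Pi_v\Big(\int_0^s(\alpha+Y_v^g+g)^\gamma\Big).$$
They equal $\infty$ after explosion and are nondecreasing in $g$. We write $Y^g$ for a generic copy and $Y=Y^0$. Let $F$ be the distribution function of the explosion time of $Y$, and define $s_0$ by $nF(s_0)=1/\ell$.

We now embed the graph process in continuous time. Each vertex is either *ordinary* or a *hub*, and initially all are ordinary. An edge is *ordinary* if both ends are ordinary when it is created. Put $x_v=\alpha+d_v$ and $w_v=x_v^\gamma$. Let $W$ be the total weight of the ordinary vertices, and $W_v$ that of the ordinary vertices distinct from and not adjacent to $v$.

After each edge we decide, with the correct conditional probability, whether the next edge is ordinary. If it is not, we sample it from its conditional law and add it instantly. If it is, we create it by two *rings*:

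1. Each ordinary $u$ rings at rate $w_uW_u/W$.
2. Once $u$ has rung, each ordinary $v\ne u$ not adjacent to $u$ rings at rate $w_v$, and the first to do so is joined to $u$.

The pair $uv$ is chosen with probability proportional to $w_uw_v$, as required. A ring counts towards the degree immediately. Let $j_v(s)$ be the number of rings of $v$ and $\lambda_v(s)$ its ringing rate. We realize the process so that $j_v(s)=\Pi_v(\int_0^s\lambda_v)$.

Let $h(s)$ be the number of hubs. For $s\le s_0$ put $D=\alpha+h$ and $B=0$. For $s>s_0$ let
$$dD=D^\gamma\,ds+dh,\qquad dB=D^{\gamma-1}ds .$$
At all times put $J=e^{\gamma B}$, $\psi=\log(D/J)$ and $Z=h/D$. Thus $D$ models a typical degree, and $J$ is the factor by which small differences of degrees have grown. To complete the definition, when an ordinary edge is completed at time $s$, each of its ends with $j_v\ge n^\eta J(s)$ becomes a hub.

Let $\pi$ be the number of hubs that are not yet universal. Let $\mu_v$ be the number of ordinary edges joining $v$ to current hubs. For ordinary $v$ set $X_v=\alpha+j_v+h$ and $\Xi_v=(X_v-D)/J$. Then
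$$0\le X_v-x_v\le\mu_v+\pi .\tag{3}$$
On a time interval, write $\Delta$ for increments and $I=\sum\log(D(s)/D(s-))$ for the contribution of the jumps. Since $D\ge\alpha+h$,
$$\Delta\psi=I-(\gamma-1)\Delta B,\quad \Delta\log D=pI-q\Delta\psi,\quad I\le\Delta\log(\alpha+h),\quad I\le(\sup Z)\,\Delta\log h.\tag{4}$$
Finally, let $s_*$ be the first time at which one of the conditions
$$|\psi|<\log P_*,\qquad \min_vx_v>n^{-\eta}J,\qquad J<n^{1-\varepsilon/2}\tag{5}$$
fails. Since $D$ explodes, $s_*\le s_0+q\alpha^{1-\gamma}$. The jumps of $h$ and of $e^\psi$ are at most $2$.

### 2.2. Basic facts

Besides the Chernoff and Bernstein inequalities, we use the following.

* *De Bruijn's theorem* [3, Theorem 4.12.9]. If $T\ge0$ and $-\log\mathbb Ee^{-rT}\sim cr^{1/\gamma}$ as $r\to\infty$, then $-\log\mathbb P(T\le s)\sim c's^{-q}$ as $s\to0$, for some $c'>0$.
* *Log-concavity* [18]. A convergent sum of independent exponential variables has a log-concave distribution function.
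* *Freedman's inequality* [9]. A martingale started at $0$, with jumps at most $1$ in size and predictable variation at most $V$, ever exceeds $x$ in absolute value with probability at most $2\exp(-x^2/(2V+2x))$.
* *Mecke's formula* [13, Theorem 4.1]. For a Poisson process $\mathcal P$ with Lebesgue intensity and $f\ge0$, $\mathbb E\sum_{x\in\mathcal P}f(x,\mathcal P\setminus\{x\})=\mathbb E\int f(x,\mathcal P)\,dx$.
* *Yule processes* [12]. If each individual splits at rate $r(s)$, the progeny of one individual is geometric with mean $\exp\int r$. Divided by its mean, it is a martingale with a uniformly bounded exponential moment.

**Lemma 1.**

(a) *We have $s_0\asymp\ell^{1-\gamma}$, and there is $\beta\asymp\ell^\gamma$ with $(\log F)'(s)\sim\beta$ whenever $s\sim s_0$.*

(b) *For fixed $c>0$ and $k\ge\ell^{1+c}$,*
$$\mathbb P(Y(s)\ge k)=F\big(s+qk^{1-\gamma}(1+O(\sqrt{\ell/k}))\big)+O(n^{-10}).$$
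*In particular, $\mathbb P(Y(s_0)\ge\ell^{1+c})=n^{-1+o(1)}$ and $n\mathbb P(Y(s_0)\ge\ell^p)\to0$.*

(c) *$\mathbb P(Y(s_0)\ge k)\le C\ell^\gamma\,\mathbb P(Y(s_0)\ge k+1)$ for all $k\ge0$.*

(d) *$\mathbb E\min(Y(s_0),n^{2\eta})=O(1)$.*

*Proof.* (a) We have $\sum_k\log(1+r(k+\alpha)^{-\gamma})\sim cr^{1/\gamma}$, so $\log F(s)\sim-c's^{-q}$. By concavity this relation may be differentiated.

(b) The time from level $k$ to explosion is independent of the hitting time $T_k$ of $k$. By Bernstein's inequality it is $qk^{1-\gamma}(1+O(\sqrt{\ell/k}))$ with probability $1-O(n^{-10})$.

(c) The distribution function $F_k$ of $T_k$ is log-concave, and $F_k(s_0/2)\ge F(s_0/2)\ge e^{-C\ell}$. Hence $F_k(s_0-c\ell^{-\gamma})\ge F_k(s_0)/2$. Now $T_{k+1}-T_1$ is independent of $T_1$ and stochastically smaller than $T_k$, while $\mathbb P(T_1\le c\ell^{-\gamma})\asymp\ell^{-\gamma}$.

(d) Below level $\ell$, the process $Y$ is dominated by a linear birth process run for time $(2\ell)^{\gamma-1}s_0=O(1)$. Thus $\mathbb P(Y(s_0)\ge k)\le Ce^{-ck}$ for $k\le\ell$. Use monotonicity for $\ell<k<\ell^2$, and (b) for $k\ge\ell^2$. ∎

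## 3. Main Result and Proof

We prove the following continuous time statement and then deduce Theorems 2 and 3.

**Theorem 4.** *Fix $y>1$. Whp $h$ exceeds $n^{1-3\varepsilon/4}$ before time $s_*$, and the following holds uniformly over the times at which*
$$\ell^{p+\varepsilon}\le h\le\ell^{1/\varepsilon}\qquad\text{or}\qquad n^{\varepsilon/2}\le h\le n^{1-3\varepsilon/4}.$$
*We have $D\sim ph$, $\pi=o(h)$, $\min_vd_v\sim D$ and $\#\{v:d_v\ge yD\}\sim e^{\Gamma(y)}h$.*

### 3.1. The deterministic flow

In Sections 3.1 and 3.2, $h$ is an arbitrary driver and $t\ge s_0$ is a fixed *base time*. In applications we freeze $h$ after $s_*$.

The *particle with label* $\omega>0$ is the solution $X(s,\omega)$ of $dX=X^\gamma ds+dh$ with $X(t,\omega)=D(t)+J(t)/\omega$. Between jumps, $X^{1-\gamma}$ decreases at speed $\gamma-1$. So the explosion time $T(\omega)$ is continuous, strictly increasing and piecewise $C^1$. We denote its inverse by $\omega^*(s)$. If the future jumps of a particle at $X$ total at most $K$, its remaining lifetime lies in
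$$\big[\,q(X+K)^{1-\gamma},\ qX^{1-\gamma}\,\big].\tag{6}$$

Put $\Omega=J/(X-D)$ and $z=X/D-1=e^{-\psi}/\Omega$. Then $\Omega$ is continuous in time, starts at $\omega$, vanishes at $T(\omega)$, and satisfies
$$d\log\Omega=-\mathcal E(z)\,dB,\qquad \mathcal E(z)=\frac{(1+z)^\gamma-1-\gamma z}{z}.\tag{7}$$
We have
$$\mathcal E(z)=\gamma\int_0^1\big((1+uz)^{\gamma-1}-1\big)du=\gamma(\gamma-1)z\int_0^1(1-u)(1+uz)^{\gamma-2}du .$$
Since $\gamma\ge2$, on $(0,\infty)$ the function $\mathcal E$ is convex and satisfies $\mathcal E(z)\ge\max(\binom\gamma2z,z^{\gamma-1})$. Moreover $\log\mathcal E$ is convex in $\log z$, because this holds for the last integrand. Thus $\chi(z)=z\mathcal E'(z)/\mathcal E(z)$ is nondecreasing, and $1\le\chi(z)\le1+Cz$.

**Lemma 2.** *Let $t\le s\le s'$.*

(a) *For $\omega<\omega'$, the difference $\Omega(\cdot,\omega')-\Omega(\cdot,\omega)$ is nondecreasing on $[t,T(\omega)]$. In particular $\Omega(s,\omega)\ge\omega-\omega^*(s)$.*

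(b) *On $[\omega^*(s),\infty)$, the function $\Omega(s,\cdot)$ is concave and $\Omega(s,\cdot)^{\gamma-1}$ is convex.*

(c) *With $\Omega_0=\Omega(s,\omega^*(s'))\le\omega^*(s')$,*
$$\int_s^{s'}e^{-\psi}dB\le\Omega_0,\qquad\int_s^{s'}e^{-(\gamma-1)\psi}dB\le\Omega_0^{\gamma-1},\qquad e^{-\psi(s')}\le e^{-\psi(s)}+\Omega_0 .$$

(d) *On $[s,s']$ we have $\Delta\psi\le I-c\log_+(1/z(s,\omega^*(s')))$, with $c\in(0,1)$. Consequently, suppose that within $[s,s']$ the quantity $\alpha+h$ grows by a factor at most $K$ whenever $\omega^*$ grows by at most $\delta$. Then $\psi\le\max(\psi(s),\log\delta^{-1})+C\log K$ on $[s,s']$.*

(e) *If $\psi$ oscillates by at most $K$ on $[s,s']$ and $\Delta B=q(K+1)$, then $Z(s')\ge\frac12e^{-q(K+1)}$.*

(f) *If $e^\psi\le P$ on $[s,s']$ and $s'-s\le c(PJ(s))^{1-\gamma}$, then $J(s')\le2J(s)$ and $\omega^*(s')<\omega^*(s)+1/P$.*

*Proof.* Per unit of $B$, the quantities $\Omega$ and $H=\Omega^{\gamma-1}$ decrease at the speeds
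$$\Omega\,\mathcal E(e^{-\psi}/\Omega)\qquad\text{and}\qquad\gamma(\gamma-1)\Big(\int_0^1(H^q+ue^{-\psi})^{1/q}du-H\Big).$$
The first is nonincreasing in $\Omega$ because $\chi\ge1$, which gives (a). It is also convex in $\Omega$, while the second is concave in $H$ because $q\le1$. The flow of a concave (convex) vector field on the line is concave (convex), which gives (b).

The two speeds are at least $\binom\gamma2e^{-\psi}$ and $e^{-(\gamma-1)\psi}$, and $de^{-\psi}\le(\gamma-1)e^{-\psi}dB$ by (4). Integration gives (c).

While $z\le1$ we have $d\log z\le(\gamma-1+\mathcal E(1))dB$. A particle must reach $z=1$ before it explodes, so (4) gives the first claim of (d). By (a), the particle labelled $\omega^*+\delta$ has $z\le e^{-\psi}/\delta$. Hence, when $\omega^*$ advances by $\delta$, the quantity $u=\psi+\log\delta$ is replaced by at most $u-c\max(u,0)+\log K$. In between it rises by at most $\log K$. Iteration proves the second claim.

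For (e), the identity $d(De^{-B})=e^{-B}dh$ gives $D(s')\le(D(s)+h(s'))e^{\Delta B}$. On the other hand $D(s')\ge D(s)e^{\gamma\Delta B-K}=D(s)e^{\Delta B+1}$.

For (f), use $d\log J\le\gamma(PJ)^{\gamma-1}ds$. The particle labelled $\omega^*(s)+1/P$ is at most $2PJ(s)$ at time $s$, and $h(s')\le2PJ(s)$. By (6) it survives past $s'$. ∎

### 3.2. Convergence to the self-similar state

Consider a sequence of drivers and base times, together with numbers $\omega_c,\kappa>0$ and $L\to\infty$ such that $\omega_c>L/\kappa$. We call the particle labelled $\omega_c+\sigma/\kappa$ *particle $\sigma$*, and its explosion time *time $\sigma$*. Thus $z(\tau,\sigma)$ refers to particle $\sigma$ at time $\tau$. Put $z_1(\tau)=z(\tau,\tau+1)$.

**Proposition 1.** *Suppose that, uniformly for $|\tau|\le L$ and $0\le x\le1$,*
$$\log h(\tau+x)-\log h(\tau)=x+o(1),\qquad|\log z_1(-L)|+|\log Z(-L)|=o(L).\tag{8}$$
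*Then, uniformly for bounded $\tau$, we have $Z(\tau)\to1/p$, $B(\tau)-B(0)\to\tau/\gamma$ and $\psi(\tau)-\psi(0)\to0$. Moreover $X(0,\Gamma(y))/D(0)\to y$ for every $y>1$.*

*Proof.* **Step 1: $c\le z_1\le C$ and $Z\ge c$ on $[-L/2,L/2]$.** Lemma 2(b) gives
$$z_1(\tau)/x\le z(\tau,\tau+x)\le z_1(\tau)x^{-q}\quad(x\ge1),\qquad z(\tau,\tau+x)\le z_1(\tau)/x\quad(x\le1).\tag{9}$$
For $0\le x\le1$, Lemma 2(a),(b) show that $\Omega(\tau+x,\tau+x+1)$ lies between $\Omega(\tau,\tau+2)-\Omega(\tau,\tau+1)$ and $\Omega(\tau,\tau+2)$. Both bounds are comparable to $\Omega(\tau,\tau+1)$. Together with Lemma 2(c), this gives on $[\tau,\tau+x]$
$$z_1(\tau+x)\asymp e^{-\Delta\psi}z_1(\tau)\quad(x\le1),\qquad e^{-\Delta\psi}\le1+\frac{\max(x,1)}{z_1(\tau)}\quad(x\ge0).\tag{10}$$
In particular $z_1(\tau+x)\le C(1+z_1(\tau))$ for $x\le1$. So $\log z_1\le o(L)$ during any initial period of length $o(L)$.

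By (10) and Lemma 2(d), a unit step replaces $u=\log(1/z_1)$ by at most $u-c\max(u,0)+C$. Hence $z_1\ge c$ from time $-L+O(\log L)$ on. The positive parts of $u$ during these initial steps sum to $o(L)$. By (4) and (10), we still have $|\log Z|=o(L)$ afterwards.

From then on, over a step of length $x\ge1$, (4) and (10) give
$$\Delta\log D\le p(\sup Z)\Delta\log h+q\log(1+Cx).$$
Fix a large constant $x$. Such a step lowers $\log Z$ by at most a constant. If $Z$ starts below a small enough constant, the step raises $\log Z$ by at least $x/2$. Hence $Z\ge c$ from time $-L+o(L)$ on.

Finally suppose that $z_1(\tau)$ is large. Let $X_1,X_2$ be the positions of particles $\tau+1,\tau+2$ at time $\tau$. By (9), $X_2\le D+2^{-q}X_1$, and the jumps up to time $\tau+2$ total at most $8D$. By (6), the remaining lifetime of the second particle at time $\tau+1$ is at least
$$q(X_2+8D)^{1-\gamma}-qX_1^{1-\gamma}\ge q(1-C/z_1)X_1^{1-\gamma}.$$
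Its position is then at most $(1+C/z_1)X_1$. Meanwhile $D$ has grown by a factor $1+c$, because $Z\ge c$. So large values of $z_1$ decay geometrically, and $z_1\le C$ from time $-L+o(L)$ on.

**Step 2: the remote past contributes only a constant.** Let $r(\tau,\sigma)=\log\partial_\sigma\Omega(\tau,\sigma)$. By (7), along a particle,
$$dr=(\chi(z)-1)(-d\log\Omega).$$
Let $x\ge1$. While $\sigma-\tau$ ranges over $[x,2x]$, with $|\tau|\le L/2$, we have $z\le Cx^{-q}$ by (9). During this period $\Omega$ retains at least a fraction $1-2^{-q}$ of its value, by Lemma 2(a),(b). Summing over dyadic ranges gives $r(\sigma-x,\sigma)=r(-L/2,\sigma)+O(x^{-q})$.

By Lemma 2(b), $\partial_\sigma\Omega$ is nonincreasing in $\sigma$ and $\Omega^{\gamma-2}\partial_\sigma\Omega$ is nondecreasing. Also $\Omega(-L/2,\sigma)\sim\Omega(-L/2,0)$ for bounded $\sigma$. With $r_0=r(-L/2,0)$ we obtain, for bounded $\sigma$ and fixed $x\ge1$,
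$$r(\sigma-x,\sigma)=r_0+O(x^{-q})+o(1).\tag{11}$$
Lemma 2(b) also gives $1/z_1(\tau)\asymp e^{\psi(\tau)+r(\tau,\tau+1)}$. Therefore $\hat\psi=\psi+r_0+\log(2q)$ satisfies $|\hat\psi|\le C+o(1)$ on bounded intervals, with $C$ independent of the interval.

**Step 3: the limiting system.** For a constant $\psi_0$, put $z_0=e^{-\psi_0}/\Omega$ and $\mathcal R=\partial_\sigma\Omega/(\Omega\,\mathcal E(z_0))$. Along particle $\sigma$, (7) gives
$$d\log\mathcal R=\big(\chi(z)-\chi(z_0)\big)\mathcal E(z)\,dB .$$
So $\mathcal R$ is nondecreasing while $\psi\le\psi_0$, and nonincreasing while $\psi\ge\psi_0$.

For almost every $\sigma$, the driver is constant near the explosion time $T$ of particle $\sigma$. There $X^{1-\gamma}=(\gamma-1)(T-s)$, so $dT/d\sigma=\lim J^{1-\gamma}\Omega^{\gamma-2}\partial_\sigma\Omega$. Hence $\mathcal R\to e^{(\gamma-1)(\psi_0-\psi(\sigma))}B'(\sigma)$ at the explosion.

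Take $\psi_0$ to be the supremum or the infimum of $\psi$ on $[\sigma-x,\sigma]$. By (9) and (11), at time $\sigma-x$,
$$\mathcal R=\tbinom\gamma2^{-1}\exp\big(\psi_0+r_0+O(x^{-q})+o(1)\big).$$
Up to errors $O(x^{-q})+o(1)$, it follows that
$$(\gamma-1)\hat\psi(\sigma)-(\gamma-2)\sup_{[\sigma-x,\sigma]}\hat\psi\ \le\ \log(\gamma B'(\sigma))\ \le\ (\gamma-1)\hat\psi(\sigma)-(\gamma-2)\inf_{[\sigma-x,\sigma]}\hat\psi .$$

In particular $B'\asymp1$. Along a subsequence, $B-B(0)$ converges locally uniformly, and $Z(0)$ and $\hat\psi(0)$ converge. Since $h/h(0)\to e^\tau$ and $d(De^{-B})=e^{-B}dh$, the functions $\hat\psi$ and $\log(pZ)$ converge locally uniformly to bounded Lipschitz functions $u$ and $\zeta$ on $\mathbb R$. Write the derivative of the limit of $B-B(0)$ as $e^b/\gamma$, and let $u_+=\sup u$, $u_-=-\inf u$. Then, almost everywhere,
$$\zeta'=1-\frac{e^\zeta+qe^b}{p},\qquad u'=\frac{e^\zeta-e^b}{p},\qquad u-(1-q)u_+\le qb\le u+(1-q)u_- .\tag{12}$$

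**Step 4: the only bounded solution of (12) is zero.** We use one principle repeatedly. If a bounded Lipschitz function on $\mathbb R$ has derivative at most $-c$ wherever it exceeds $K$, then it never exceeds $K$. The symmetric statement gives lower bounds.

The function $\nu=\zeta-qu$ satisfies $\nu'=1-e^{\nu+qu}$, so $-qu_+\le\nu\le qu_-$. Substituting $u=(\zeta-\nu)/q$ in (12) gives
$$\zeta/q-u_--(1-q)u_+\le qb\le\zeta/q+u_++(1-q)u_- .\tag{13}$$
By (12), $b\ge u_+-(u_+-u)/q$. The equation for $u'$ therefore gives $u_+\le\sup\zeta$. Symmetrically, $u_-\le-\inf\zeta$.

Jensen's inequality gives $\zeta'\le1-e^{(\zeta+qb)/p}$. By (13), $\gamma\sup\zeta\le u_-+(1-q)u_+$, and hence
$$(q+q^{-1})u_+\le u_- .$$
Where $b\le0$ we have $\zeta'\ge(1-e^\zeta)/p$. By (13) again,
$$u_-\le-\inf\zeta\le q\max\big(0,\ u_++(1-q)u_-\big).$$
If $u_->0$, these two inequalities give $1\le q/2+q(1-q)\le3/4$, which is false. So $u_-\le0$, and then $u_+\le0$. Thus $u=\nu=\zeta=b=0$.

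This identifies every subsequential limit and proves the first three claims. By (7), the function $z$ now obeys $z'=z\mathcal E(z)/\gamma$ in the limit. Started from $z=y-1$, this equation explodes after time $\Gamma(y)$. The explosion times converge because, by (9), a particle with large $z$ explodes within a short time. ∎

### 3.3. Comparison of the graph with the flow

**Lemma 3.** *Let $k_0=\lceil10/\eta\rceil$. Whp the following hold for all $v$ and all $s\le s_*$.*

(a) *$|j_v(s)-\int_0^s\lambda_v|\le C\sqrt{\ell(j_v(s)+\ell)}$.*

(b) *While $v$ is ordinary, $\int_0^s(w_v-\lambda_v)\le n^{-\eta}J(s)$.*

(c) *A hub is universal once either $s$ or $B$ has advanced by $\theta$ since its creation.*

(d) *For $k\ge k_0+n^{-\eta}J(s)$, at most $k_0h(s)/k$ vertices have $\mu_v(s)\ge k$.*

(e) *The second condition in (5) holds.*

*Proof.* Part (a) follows from Chernoff's bound for $\Pi_v$. Before $s_*$ we have $h\le P_*J=o(n)$, and ordinary vertices satisfy $j_v\le n^\eta J+1$. Also $J^\gamma ds=Je^{-(\gamma-1)\psi}dB$ after $s_0$. So, for ordinary $v$,
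$$n^{-\eta}J\le x_v\le2n^\eta J,\qquad w_v/W\le n^{-1+3\gamma\eta},\qquad W_v\ge W/2,\qquad\int_0^sJ^\gamma\le n^{o(1)}J(s).$$

(b) While a first ring is awaited, $w_v-\lambda_v\le w_v(n^\eta J+2)n^{-1+3\gamma\eta}$. While a second ring is awaited, $\lambda_v=w_v$ unless the first ring belonged to $v$ or to an ordinary neighbour. This happens at most $(n^\eta J+2)^2$ times, and whp every wait is at most $\ell^2/W$. The total loss is at most $J^2n^{-1+7\gamma\eta}\le n^{-\eta}J$.

(c) Let a hub created at time $t$ have degree $d$, and let $W'$ be the total weight of its non-neighbours. The expected duration of the next step is at most $CW/(d^\gamma W')$ times the probability that this step adds an edge at the hub. We have $W'\ge W/2$ if $d\le n^{1-4\gamma\eta}$, and always $W'\ge(n-1-d)n^{-1-3\gamma\eta}W$. Sum over $d\ge n^\eta J(t)$. From any state, the expected time until universality or $s_*$ is at most
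$$C(n^\eta J(t))^{1-\gamma}+C\ell\,n^{3\gamma\eta+(1-4\gamma\eta)(1-\gamma)}\le Cn^{-\eta}J(t)^{1-\gamma}.$$
By repeated use of Markov's inequality, whp this time is at most $\ell^2n^{-\eta}J(t)^{1-\gamma}$ for every hub. Now use $dB\le(P_*J)^{\gamma-1}ds$.

(d) Reveal the second end of each ordinary edge at its first ring. The pair $uv$ is then started at rate at most $2w_uw_v/W$. Consider the number of ordinary edges between fixed sets $S,S'$ that are started before $s_*$ and while $J\le2^i$. It is dominated by a Poisson variable with mean
$$|S|\,|S'|\,2^in^{-1+5\gamma\eta}.\tag{14}$$
Suppose that $|S'|\le2P_*2^i$ and $k\ge k_0+n^{-\eta}2^{i-1}$, where $2^{i-1}\le n^{1-\varepsilon/2}$. Then this variable reaches $k|S|/2$ with probability at most $n^{-\eta k|S|}$. If $|S|>k_0|S'|/k$, there are at most $n^{2k|S|/k_0}$ pairs of sets of these sizes. A union bound proves (d).

(e) This is trivial if $J\le n^{\eta/2}$. Otherwise apply Lemma 2(e) at the time when $B$ was smaller by $\theta$. There were then at least $n^{-o(1)}J$ hubs, and by (c) all of them are now universal. ∎

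We work on this event from now on. Since $x_v\le X_v$, we have $j_v\le Y_v^h$. For a reverse bound, suppose that $s\le s_*$, $J(s)\le2J_1$, and $v$ is ordinary with $\mu_v(s)\le k$. By (c), $x_v\ge\alpha+j_v+(h(\cdot-\theta)-k)_+$ up to time $s$. By (b), the lost time $\int_0^s(1-\lambda_v/w_v)$ is at most $\theta$. Induction over the rings of $v$ gives
$$Y_v^{(h-k)_+}(s-2\theta)\le j_v(s)\le Y_v^h(s).\tag{15}$$
By Lemma 1(b), whp $\max_vj_v(s_0)\le\ell^p$, and in particular $h(s_0)=0$.

Let $s_1$ and $s_2$ be the times at which $J$ reaches $J_1$ and $2J_1$, and let $\iota=q/(10\gamma)$. We use the flow in two settings:
$$\text{(I)}\ \ t=s_0,\ \ P=\ell^{p+\iota},\ \ \bar\omega=\ell^{-p}(\log\ell)^3;\qquad\text{(II)}\ \ t=s_1,\ \ P=P_*,\ \ \bar\omega=1 .$$
A vertex that is ordinary at time $t$ gets the label $\omega_v=1/\max(\Xi_v(t),0)$, and a hub gets the label $0$. Put $N(\omega)=\#\{v:\omega_v\le\omega\}$. A time $s\in[t,s_*)$ is *admissible* if $e^\psi\le P$ on $[t,s]$ and $\omega^*(s)\le\bar\omega$.

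**Lemma 4.** *In both settings, uniformly over admissible $s$,*
$$(1-o(1))N(\omega^*(s)-2/P)\le h(s)\le N(\omega^*(s)+2/P).\tag{16}$$
*If $\omega^*(s)+1/P\le\omega\le2\bar\omega$, the number of vertices that are hubs or satisfy $X_v(s)\ge X(s,\omega)$ lies between $N(\omega-1/P)-o(h(s))$ and $N(\omega+1/P)$.*

*Proof.* Call $v$ *exceptional* if $\mu_v>\ell\sqrt J+2n^{-\eta}J$ at some time up to $s$. Apply Lemma 3(d) at the end of each dyadic range of $J$, and at $s$. There are at most $\sum_ik_0h(s)/(\ell2^{i/2})=o(h(s))$ exceptional vertices.

For ordinary $v$,
$$d\Xi_v=\Xi_v\,\mathcal E(\Xi_ve^{-\psi})\,dB+dR_v,\qquad dR_v=J^{-1}(dj_v-X_v^\gamma ds).\tag{17}$$
The drift is nonnegative, and it is increasing in $\Xi_v$ on $[0,\infty)$. The function $1/\Omega$ solves (17) with $R_v=0$.

Put $\Lambda=\ell^\iota P$, and let $t_v\ge t$ be the first time at which $\Xi_v\ge\Lambda$. The vertex cannot become a hub before $t_v$, and $X_v\le3\Lambda J$ before $t_v$. Split
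$$J\,dR_v=(dj_v-\lambda_vds)-(w_v-\lambda_v)ds-(X_v^\gamma-x_v^\gamma)ds .$$
Consider a subinterval of $[t,\min(s,t_v)]$. By Lemma 3(a),(b) and integration by parts, the first two terms contribute $O(\sqrt{\ell\Lambda/J(t)})$ and $O(\ell n^{-\eta})$ to $\Delta R_v$.

The third term has a negative sign, and $X_v^\gamma-x_v^\gamma\le\gamma X_v^{\gamma-1}(\mu_v+\pi)$ by (3). Lemma 2(c) gives $\int X_v^{\gamma-1}ds\le(3\Lambda\bar\omega)^{\gamma-1}$. By Lemma 3(c), the contribution of $\pi$ is at most $n^{o(1)}\theta\int J^{-1}dh\le n^{o(1)}\theta$. Thus $\Delta R_v\le\rho$ for every $v$, and $\Delta R_v\ge-\rho$ for nonexceptional $v$, where
$$\rho=C\big(\sqrt{\ell\Lambda}+\ell(\Lambda\bar\omega)^{\gamma-1}\big)J(t)^{-1/2}.$$
In both settings $\rho\,\bar\omega^2P\to0$. So for $\omega\le2\bar\omega$, changing $\omega$ by $1/P$ changes $1/\omega$ by more than $2\rho$. Up to time $\min(s,t_v)$, and while particle $\omega$ is alive, it follows that:

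* if $\omega_v\ge\omega+1/P$, then $\Xi_v<1/\Omega(\cdot,\omega)$;
* if $\omega_v\le\omega-1/P$ and $v$ is not exceptional, then $\Xi_v>1/\Omega(\cdot,\omega)$.

Indeed, the drifts are ordered until the first crossing. For the upper bound, start the comparison at the last earlier time with $\Xi_v\le0$, if there is one.

Take $\omega=\omega^*(s)+1/P$. Then $1/\Omega\le P<\Lambda$ on $[t,s]$, so $t_v>s$ whenever $\omega_v>\omega^*(s)+2/P$. This and the first comparison give both upper bounds of the lemma.

After $t_v$ we have $j_v\ge\Lambda J(t_v)$. While $v$ is ordinary and $J\le2J(t_v)$, Lemma 3(a),(b) give $2j_v(s')\ge j_v(t_v)+\int_{t_v}^{s'}j_v^\gamma$. In view of Lemma 2(f), $v$ cannot stay ordinary for an admissible period longer than $C(\Lambda J(t_v))^{1-\gamma}$.

Now let $v$ be nonexceptional with $\omega_v\le\omega^*(s)-2/P$. The second comparison gives $\omega^*(t_v)\le\omega^*(s)-1/P$. By Lemma 2(f), $s-t_v\ge c(PJ(t_v))^{1-\gamma}$, so $v$ is a hub at time $s$. This proves (16).

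The last lower bound follows from the second comparison if $t_v>s$. If $t_v\le s$ and $v$ is still ordinary, then $X_v(s)\ge\Lambda J(s)/2>X(s,\omega)$. ∎

### 3.4. The first hubs

Work in setting (I), where $\Xi_v(s_0)=j_v(s_0)$. Let $\mathcal N(\omega)=nF(s_0+q\omega^{\gamma-1})$. For $\omega\le3\bar\omega$, Lemma 1(a) gives
$$\mathcal N(0)=1/\ell,\qquad(\log\mathcal N)'(\omega)\sim\beta\omega^{\gamma-2}.\tag{18}$$
By (15) and Lemma 1(b), $N(\omega)$ lies between two binomial variables with mean $(1+o(1))\mathcal N(\omega)$. Apply Chebyshev's inequality along a fine geometric sequence of values of $\mathcal N$, and use monotonicity. Whp, uniformly for $\omega\le3\bar\omega$,
$$N\sim\mathcal N\ \text{ where }\mathcal N\ge\log\ell,\qquad N\le2\log\ell\ \text{ elsewhere}.\tag{19}$$

**Lemma 5.** *Whp $s_2<s_*$, every $s\in[s_0,s_2]$ is admissible in setting (I), and $c\le e^\psi\le\ell^{p+o(1)}$ on this interval. Within it, $e^\psi=\ell^{p+o(1)}$ once $B\ge1$, and $Z=\ell^{-o(1)}$ once $J\ge\ell^{\varepsilon/3}$. In particular $J_1\le h(s_1)\le h_1:=\ell^3J_1$.*

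*Proof.* At admissible times, (16), (18) and (19) give $\alpha+h=\ell^{o(1)}(1+\mathcal N(\omega^*))$. So Lemma 2(d) applies with $\delta=1/(\beta\bar\omega^{\gamma-2})=\ell^{-p+o(1)}$ and $K=\ell^{o(1)}$. It gives $e^\psi\le\ell^{p+o(1)}=o(P)$. Lemma 2(c) gives $e^{-\psi}\le1/\alpha+\bar\omega$.

If $\omega^*$ reached $\bar\omega$ by time $s_2$, we would have $h\ge e^{c(\log\ell)^3}>2PJ_1\ge D$, which is impossible. With Lemma 3(e), this shows that no condition in (5) or in the definition of admissibility fails by time $s_2$.

By Lemma 2(c), $e^{-\psi}\le\bar\omega$ at some time with $B\le1$, and $e^{-\psi}\le2\bar\omega$ afterwards. The bound on $Z$ follows from Lemma 2(e). ∎

### 3.5. The labels of the later hubs

Fix a deterministic driver $g$ that is a possible path of $h$ on the event of Lemma 5. Then $D,J,\psi$ and $s_1$ are deterministic, and all estimates below are uniform in $g$. Put $X=\alpha+Y^g+g$, $\Xi=(X-D)/J$ and
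$$Q(a)=\mathbb P(\Xi(s_1)\ge a),\qquad V=\int_{s_0}^{s_1}D^\gamma J^{-2}ds=\int_{s_0}^{s_1}e^\psi J^{-1}dB,\qquad A=\sqrt{V\ell}.$$
Let $k_1=k_0+1$. Define $Q^-\le Q$ in the same way as $Q$, with only $Y^g$ replaced by $Y^{(g-k_1)_+}$.

Lemma 5 gives $V\le\ell^{p+o(1)}$. By Lemma 2(c) and the Cauchy–Schwarz inequality, $V\bar\omega\ge(\int J^{-1/2}dB)^2\ge c$. Hence
$$V=\ell^{p+o(1)},\qquad A=\ell^{1+q/2+o(1)}=o(V),\qquad A\bar\omega\to0 .$$

**Proposition 2.** (a) *$Q(a-\frac12)\le\ell^CQ^-(a)+n^{-5}$ for all $a$.*

(b) *$Q(cA)\ge n^{-\varepsilon/6}$ for some $c>0$. If $n^{-1+\varepsilon/6}\le Q(a)\le n^{-\varepsilon/6}$, then $a\asymp A$, and $Q(a-xV/a)\sim e^xQ(a)$ uniformly for bounded $x$.*

*Proof.* The process $\Xi$ satisfies (17), where $R=\int_{s_0}J^{-1}(dY^g-X^\gamma ds)$ is now a martingale when stopped before explosion. While $|\Xi|\le6A$, the quantity $z=\Xi e^{-\psi}$ satisfies $\int(|z|+|z|^{\gamma-1})dB=o(1)$ by Lemma 2(c). During that time, therefore,
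$$\int|X^{\gamma-1}-D^{\gamma-1}|\,ds=o(1),\qquad\int\Xi\,\mathcal E(z)\,dB=o(A),\qquad\int|X^\gamma-D^\gamma|J^{-2}ds=O(A).\tag{20}$$
Let $\mathcal G$ be the event that $Y^g(s_0)\le\ell^{1+q/4}$ and $|\Xi|\le5A$ on $[s_0,s_1]$. Given the first condition, the second fails with probability at most $n^{-10}$, by (20) and Freedman's inequality. So $\mathbb P(\mathcal G^c)\le n^{-1+o(1)}$ by Lemma 1(b). On $\mathcal G$ we have $\Xi(s_1)=R(s_1)+o(A)$. Comparison with the process restarted from $0$ at $s_0$ shows that $\min\Xi\ge-5A$ with probability at least $1-n^{-10}$.

Generate the births from the points of a planar Poisson process that lie under the graph of $X^\gamma$. Insert one extra birth at time $t$. Given the original path, the gap $G$ between the two paths starts at $1$ and increases at rate $(X+G)^\gamma-X^\gamma\ge\gamma X^{\gamma-1}G$. If $\min\Xi\ge-5A$, then by (20), $G(s_1)$ dominates a geometric variable with mean $(1-o(1))J_1/J(t)$.

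On $\mathcal G$, and until it exceeds $AJ$, the gap is dominated by a Yule process with individual rate $\gamma(X+AJ)^{\gamma-1}$. By (20), this process has mean $(1+o(1))J(s)/J(t)$ at time $s$. By Doob's inequality, it ever exceeds $AJ$ with probability at most $Ce^{-cA}\le n^{-10}$.

(a) Start the process with driver $(g-k_1)_+$ from $Y(s_0)+k_1+1$ at time $s_0$. It then dominates $Y^g+G$, with the extra birth at $s_0$. On $\{\min\Xi\ge-5A\}$ we have $G(s_1)\ge J_1/2$ with conditional probability at least $1/2$. By Lemma 1(c), raising the starting value by $k_1+1$ multiplies the probability of an increasing event by at most $\ell^C$. This proves (a).

(b) Write $\Xi$ for $\Xi(s_1)$. Let $\phi(x)=1/(1+e^{-x})$ and $b=\ell^{q/4}$, so that $1\ll b\ll V/A$. Put $\mathcal F=\phi((\Xi-a)/b)$ and $H(a)=\mathbb E[\mathcal F;\mathcal G]$. Let $\mathcal F^t$ be the value of $\mathcal F$ after an extra birth at time $t$.

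Apply Mecke's formula, stopping the integrals when a condition of $\mathcal G$ first fails. The stopped integrals are at most $n^{o(1)}$ in size, so
$$\mathbb E[\mathcal FR(s_1);\mathcal G]=\mathbb E\Big[\int_{s_0}^{s_1}J^{-1}X^\gamma(\mathcal F^t-\mathcal F)\,dt;\ \mathcal G\Big]+O(n^{-1+o(1)}).$$
Since $|\phi''|\le\phi'$, the two bounds on the gap give, on $\mathcal G$,
$$\mathbb E[\mathcal F^t-\mathcal F\mid X]=(1+o(1))\frac{\phi'((\Xi-a)/b)}{bJ(t)}+O(n^{-10}).$$
By (20), $\int J^{-2}X^\gamma dt\sim V$ on $\mathcal G$. So on the half-line where $H(a)\ge n^{-1+\varepsilon/8}$,
$$-(1+o(1))VH'(a)=\mathbb E[\Xi\mathcal F;\mathcal G]+o(A)H(a).\tag{21}$$
In particular $|H'|\le6AH/V$ there. As $|\mathbf 1_{x\ge0}-\phi(x)|\le2\phi'(x)$, we get
$$\mathbb E\big[|\mathbf 1_{\Xi\ge a}-\mathcal F|;\mathcal G\big]\le2b|H'(a)|=o(H(a)).$$
Hence $Q\sim H$ on this half-line, and $\mathcal F$ may be replaced by $\mathbf 1_{\Xi\ge a}$ in (21).

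By Chebyshev's inequality, $\Xi=o_p(A)$. Integrating $|H'|\le6AH/V$ shows that $Q(cA)\ge n^{-6c-o(1)}$ for small $c$. This proves the first claim, and it shows that $cA\le a\le5A$ in the stated range.

Next, (21) gives $-H'/H\ge(a-o(A))/V$. So in the stated range $Q(a+a')=o(Q(a))$ whenever $V/A\ll a'\ll A$. Consequently $\mathbb E[\Xi;\Xi\ge a,\mathcal G]\sim aQ(a)$, and (21) becomes $-H'/H\sim a/V$. The same holds within distance $O(V/A)$ of $a$, and integration completes the proof. ∎

We transfer this to the graph by a union bound over all drivers.

**Lemma 6.** *In setting (II), whp the following hold, with $V$ and $A$ computed from $g=h$.*

(a) *$N(\omega+\ell^{-9})\le\ell^CN(\omega)$ for $\ell^{-4}\le\omega\le2$.*

(b) *$N(\ell^{-4})=n^{o(1)}$ and $N(1/2)\ge n^{1-\varepsilon/5}$. If $n^{\varepsilon/4}\le N(\omega)\le n^{1-\varepsilon/4}$, then $\omega\asymp1/A$, and $N(\omega+xV\omega^3)\sim e^xN(\omega)$ uniformly for bounded $x$.*

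*Proof.* On a bounded time interval there are $e^{O(h_1\ell)}$ drivers bounded by $h_1$ whose jump times lie in $\frac\theta2\mathbb Z$. Apply Chernoff's bound to each of them, at each grid time and each level $k\le n$. By monotonicity, whp we have for *all* drivers $g\le h_1$, all $s$ in this interval and all $k\le n$,
$$(1-o(1))n\mathbb P(Y^g(s-\theta)\ge k)-h_1\ell^2\le\#\{v:Y_v^g(s)\ge k\}\le(1+o(1))n\mathbb P(Y^g(s+\theta)\ge k)+h_1\ell^2 .$$

For $1/3\le a\le\ell^4$, the condition $\omega_v\le1/a$ says that $j_v(s_1)$ is at least a level $k=n^{o(1)}$. This includes the hubs. Near and below such levels all rates are $n^{o(1)}$. So a period of length $4\theta$ contains at most $C$ such births, except with probability $n^{-10}$. A time shift of this size can therefore be replaced by a shift of $a$ by $C/J_1\le1/\ell$.

By Lemma 3(d), at most $h_1$ vertices have $\mu_v(s_1)>k_1$. Thus (15) gives
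$$(1-o(1))nQ^-(a+1/\ell)-2h_1\ell^2\le N(1/a)\le(1+o(1))nQ(a-1/\ell)+2h_1\ell^2 .$$
Since $N\ge h(s_1)\ge h_1\ell^{-3}$, Proposition 2(a) gives (a). Also $Q(\ell^4-1)\le\mathbb P(\mathcal G^c)$, so $N(\ell^{-4})=n^{o(1)}$.

At most $n^{2\eta}$ vertices have $\mu_v(s_1)>0$. So (15) also gives $N(1/a)\ge(1-o(1))nQ(a+1/\ell)-2n^{2\eta}$. The rest of (b) now follows from Proposition 2(b). ∎

### 3.6. Proofs of the theorems

*Proof of Theorem 4.* **The stopping time.** Work in setting (II). Before $s_*$ the label $\omega^*$ cannot reach $1$, since otherwise (16) gives $h\ge\frac12N(1/2)>P_*J$. So every time in $[s_1,s_*)$ is admissible, and $e^{-\psi}\le C$ by Lemma 2(c).

By Lemmas 2(c) and 5, $\omega^*(s_2)\ge\int_{s_1}^{s_2}e^{-\psi}dB\ge\ell^{-3}$. After $s_2$, (16) and Lemma 6(a) allow us to apply Lemma 2(d) with $\delta=\ell^{-10}$ and $K=\ell^C$. Hence $|\psi|=O(\log\ell)$ up to $s_*$. In view of Lemma 3(e), it is the third condition of (5) that fails at $s_*$. Lemma 2(e) then gives $h(s_*)\ge n^{1-\varepsilon/2-o(1)}$.

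**The hypotheses of Proposition 1.** Take any sequence of times $s$ in one of the two ranges. In the setting specified below, put $\omega_c=\omega^*(s)$.

In the polynomial range, use setting (II) with $\kappa=1/(V\omega_c^3)$ and $L=\sqrt\ell$. By (16) and Lemma 6, $\kappa\omega_c\asymp\ell$ and $\kappa=o(P)$. The labels in the window are therefore $(1+o(1))\omega_c$, and they explode before $s_*$. Lemma 6(b) and (16) give the first condition in (8). By Lemma 2(a),
$$e^{-\psi}/(2\omega_c)\le z_1\le\kappa e^{-\psi}.\tag{22}$$
So $|\log z_1|=O(\log\ell)$. Lemma 2(e) gives $|\log Z|=O(\log\ell)$, and the second condition follows.

In the polylogarithmic range, use setting (I) with $\kappa=\beta\omega_c^{\gamma-2}$. By (16), (18) and (19), $\kappa\omega_c\asymp\log\ell$ and $\kappa=\ell^{p+o(1)}=o(P)$. The same estimates give the first condition in (8) for every $L=o(\log\ell)$. Lemma 5 and (22) give $|\log z_1|+|\log Z|=o(\log\ell)$, uniformly over such windows. So the second condition holds if $L/\log\ell\to0$ slowly enough.

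In both cases Proposition 1 applies, and $N(\omega_c+\tau/\kappa)\sim e^\tau h(s)$ for bounded $\tau$. In particular $D\sim ph$. An advance of $\theta$ in $B$ is an advance of $o(1)$ in $\tau$. By Lemma 3(c), $\pi=o(h)$ for bounded $\tau$.

**The degrees.** Let $S$ consist of the $\lfloor n^{1-\varepsilon/3}\rfloor$ vertices with the smallest labels. This set is known at the base time $t$. By the proof of Lemma 4, it contains all hubs at the times considered. Apply (14) conditionally on the history up to $t$. Whp every $v$ gains at most $\ell+n^{-\eta}J$ ordinary edges to $S$ after time $t$.

Moreover $j_v(t)\le\ell^p$ in setting (I), and $j_v(t)\le n^{2\eta}$ in setting (II). Hence $\mu_v=o(D)$ for all $v$. By (3), $x_v=X_v-o(D)$ for all ordinary $v$, while all hubs have degree much larger than $D$. The second part of Lemma 4, Proposition 1 and the continuity of $\Gamma$ now give
$$\#\{v:d_v\ge yD\}\sim N(\omega_c+\Gamma(y)/\kappa)\sim e^{\Gamma(y)}h .$$
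This is $o(n)$ for every $y>1$, so $\min_vd_v\le(1+o(1))D$.

For the reverse inequality, put $z_v=\Xi_ve^{-\psi}\ge-1$, and consider (17) on a window $-K\le\tau\le0$ with $K$ fixed. Here $\psi$ is constant up to $o(1)$. While $z_v\le0$, the drift is at least $ce^\psi z_v^2\,dB$. During such periods the increments of $R_v$ are $o(e^\psi)$, by Lemma 3(a),(b) and the estimate $X_v-x_v=o(D)$. Hence $z_v(0)\ge-C/K-o(1)$ for every ordinary $v$. Since $K$ is arbitrary, $\min_vd_v\sim D$. ∎

*Proof of Theorem 2, and of Theorem 3 for $a>p$.* For Theorem 3, choose $\varepsilon$ with $p+\varepsilon<a<1/\varepsilon$. Consider a time covered by Theorem 4, and let $m$ be the number of edges.

The hubs have total degree $(1+o(1))nh$. For each $y>1$, only $O(h)$ ordinary vertices have degree above $yD$, and each of them has degree at most $2n^\eta J=o(n)$. Therefore
$$2m\sim n(h+D)\sim(1+p)nh .$$
Since $2/(1+p)=(2\gamma-2)/(2\gamma-1)$, this gives (1) and (2) at these times.

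Every $G_{n,m}$ in the stated ranges lies between the graphs just before and just after one such time. There $h$ jumps by at most $2$. Since degrees are monotone in $m$, the estimates hold for all these $m$. ∎

*Proof of Theorem 3 for $a<p$.* Work in setting (I). Let $k=\lceil2\ell^a\rceil$, and let $s'\le s_1$ be the first time at which $h\ge k$. By Lemma 2(f), $\omega^*$ advances by at most $1/P$ in time $\theta$. So (16), (18), (19) and Lemma 3(c) give $\pi=o(h)$ while $\ell^{a/2}\le h\le k+2$. It remains to show that only $o_p(nk)$ ordinary edges are present at time $s'$.

Since $ds\le e^{-(\gamma-1)\psi}dB$, Lemma 2(c) gives $s'\le s_0+\bar\omega^{\gamma-1}$. Let $g$ be $0$ before $s_0$ and $k+2$ afterwards. Then
$$j_v(s')\le\min\big(Y_v^g(s_0+\bar\omega^{\gamma-1}),\,n^{2\eta}\big).$$
Fix $a'$ with $\max(1,a)<a'<p$. After $s_0$ and below level $\ell^{a'}$, the process $Y^g$ is dominated by a birth process with rate $\alpha+Y^g+g$, run for time $(2\ell^{a'}\bar\omega)^{\gamma-1}=o(1)$. This process gains $o(k+Y(s_0))$ in conditional mean. Started below $\ell^{a'}/2$, it reaches $\ell^{a'}$ with probability at most $n^{-10}$.

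By Lemma 1(b),(d), the displayed minimum has mean $o(k)$. So, in the above range of $h$, the number of edges is $nh+o_p(nk)$. The claim follows by monotonicity. ∎

## Further Work

The range $1<\gamma<2$ is not covered here. There $\chi$ is decreasing, so the memory term in (12) acts with the opposite sign, and Step 4 of Proposition 1 does not apply as it stands. It would be interesting to know whether (1) persists for all $\gamma>1$, or gives way to oscillations when $\gamma$ is close to $1$.

Between the polylogarithmic and polynomial ranges, the supply of hubs passes from fast starters to Gaussian fluctuations. We use only a priori bounds during this change, and we do not claim that (1) holds throughout it. Finally, when $m=\Theta(n^2)$, hubs no longer saturate quickly compared with the periphery. Finding the graph limit in that regime remains open.

## References

[1] A.-L. Barabási and R. Albert (1999). Emergence of scaling in random networks. *Science* **286**, 509–512.

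[2] E. Ben-Naim and P. L. Krapivsky (2012). Popularity-driven networking. *EPL* **97**, 48003.

[3] N. H. Bingham, C. M. Goldie and J. L. Teugels (1987). *Regular Variation*. Cambridge University Press.

[4] Y. Chen (2026). Sharp asymptotics for the largest component in the subcritical regime of preferential attachment without vertex growth. arXiv:2607.00731.

[5] J. G. Conlon and M. Dabkowski (2022). On global asymptotic stability for the diffusive Carr–Penrose model. arXiv:2202.13988.

[6] J. G. Conlon and B. Niethammer (2011). On global stability for Lifschitz–Slyozov–Wagner like equations. arXiv:1112.0588.

[7] B. Davis (1990). Reinforced random walk. *Probab. Theory Related Fields* **84**, 203–229.

[8] P. Erdős and A. Rényi (1961). On the evolution of random graphs. *Bull. Inst. Internat. Statist.* **38**, 343–347.

[9] D. A. Freedman (1975). On tail probabilities for martingales. *Ann. Probab.* **3**, 100–118.

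[10] T. Gottfried and S. Grosskinsky (2024). Tails of explosive birth processes and applications to non-linear Pólya urns. arXiv:2406.15006.

[11] S. Janson and L. Warnke (2021). Preferential attachment without vertex growth: emergence of the giant component. *Ann. Appl. Probab.* **31**, 1523–1547.

[12] D. G. Kendall (1948). On the generalized "birth-and-death" process. *Ann. Math. Statist.* **19**, 1–15.

[13] G. Last and M. Penrose (2017). *Lectures on the Poisson Process*. Cambridge University Press.

[14] I. M. Lifshitz and V. V. Slyozov (1961). The kinetics of precipitation from supersaturated solid solutions. *J. Phys. Chem. Solids* **19**, 35–50.

[15] B. Meerson (1999). Fluctuations provide strong selection in Ostwald ripening. *Phys. Rev. E* **60**, 3072–3075.

[16] R. Oliveira and J. Spencer (2005). Connectivity transitions in networks with super-linear preferential attachment. *Internet Math.* **2**, 121–163.

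[17] B. Pittel (2010). On a random graph evolving by degrees. *Adv. Math.* **223**, 619–671.

[18] A. Prékopa (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* **34**, 335–343.
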